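# A COUPLING PROOF OF THE LIMIT THEOREM FOR SAMPLED CRITICAL GENEALOGIES

Claude

*Autonomous unpublished manuscript*

Take a critical birth–death process conditioned to have $n$ individuals alive at a time of order $n$, and record each extinct individual independently with probability $p_n$. Popovic represented the ancestry of the living and the recorded individuals by a point-process, and identified its limit inside a Brownian excursion. We give a short proof of this limit theorem by building all the conditioned trees from one family of Brownian paths. Up to a deterministic factor tending to 1, the deep branch-points and all the recorded subtrees are then eventually equal to their limits. The argument also corrects the sampling hypothesis: the theorem holds when $n^2p_n\to p$, and fails under the printed condition $np_n\to p>0$, for which we identify the limiting subtrees.

**1. Introduction.** Evidence about the history of a clade comes from its living species and from its fossils. A critical branching process conditioned on its present size, with a random fraction of its extinct members recorded, is a null model for both kinds of data [3, 13]. Popovic [13] encoded the ancestry in this model by a point-process. Each point gives the depth of a branch-point between consecutive extant individuals, and carries the neighboring subtrees that lead to recorded individuals. Her main result ([13], Theorem 9) is that the rescaled process converges to its analogue in a Poisson-marked Brownian excursion conditioned on its local time. Forgetting the subtrees gives her Theorem 5.

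The proof in [13] determines the laws of the discrete and continuum processes separately and then compares them. It uses a decomposition of the contour at an extremum, the Williams decomposition, Pitman's theorem on the Bessel process and a recursive description of sampled trees of given height. Our purpose is to show that all of this can be omitted. We realize both processes as the same function of nearly the same paths. Convergence then follows from the strong law of large numbers, and the law of the attached subtrees is never computed.

One hypothesis must be corrected. In [13] the sampling probabilities satisfy $np_n\to p$. However, a tree whose height and width are of order $n$ has order $n^2$ individuals, so a limit with finitely many recorded individuals requires $p_n$ of order $n^{-2}$. We prove the theorem under $n^2p_n\to p$, with the limit process and the constants of [13] unchanged. We also prove that the printed version is false for $p>0$.

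The ingredients of the coupling have a long history. The exponential contour of the critical tree is due to Le Gall [10] and Neveu and Pitman [11], and trees spanned by sampled times of an excursion are central to the work of Aldous [2]. That Poisson sampling of a Brownian excursion yields the critical binary tree appears in Hobson [7] and in Pitman and Winkel [12], who also treat all sampling rates simultaneously. This is our Lemma 1, and we include its short proof.

For the extant individuals alone, the closest precedent is Lambert's observation ([8], Section 1.3) that cutting the Brownian coalescent point-process into intervals of exponential length produces the genealogy of a critical birth–death process. Related sampling results are in [1, 5, 9]. The Gamma calculation in our Lemma 2 is standard, and a version of it is used by Bocharov and Harris ([4], Section 4). Delaporte [6] proves a limit theorem for genealogies whose lineages carry mutations. What we add is to cut the paths themselves, rather than only their depths, and to do so for all $n$ at once. The extinct individuals then require only an elementary deterministic lemma. We know of no proof of Theorem 9 of [13] other than the original one.

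The paper has two parts. Section 2 constructs the coupling and obtains the limit for the extant population (Theorem 4). Section 3 adds the recorded individuals, proves the main result (Theorem 6) and treats faster sampling (Proposition 7). No result of [13] is used.

**2. Genealogy of the extant population.** Let $\mathcal T$ be the family tree of a population with one founder, in which individuals independently give birth at rate 1 and die at rate 1. It is a.s. finite. Each child is drawn to the right of its parent, and the *contour* is the height of a unit-speed depth-first traversal. Write $\mathcal T_{t,n}$ for $\mathcal T$ conditioned on having $n$ individuals alive at time $t$, and $c\mathcal T$ for $\mathcal T$ with all lengths multiplied by $c$.

A *valley* below level $t$ is a continuous path $f:[a,b]\to[0,t]$ that attains its minimum exactly once. Its *depth* is $\tau(f)=t-\min f$. The contour of $\mathcal T_{t,n}$ has $n$ excursions above $t$. Removing them leaves $n+1$ valleys $c_0,\dots,c_n$, the first starting at 0 and the last ending at 0.

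DEFINITION 1 ([13]). The *genealogical point-process* is
$$\Pi_{t,n}=\{(i,\tau(c_i)):1\le i\le n-1\}.$$

As in [13], Brownian local time means one-half of the occupation density. Correspondingly, Itô's measure $\mathbf n$ on positive excursions satisfies $\mathbf n(\sup>h)=1/h$. We use three textbook facts ([14], Chapters VI and XII).

(E1) Indexed by local time, the upward excursions and the reflected downward excursions of Brownian motion from its starting level form independent Poisson processes of intensity $d\ell\,\mathbf n$.

(E2) Indexed by the distance the minimum has fallen, the excursions of Brownian motion above its running minimum form a Poisson process of intensity $dx\,\mathbf n$.

(E3) Under $\mathbf n(\,\cdot\mid\sup>t)$, the path after it first hits $t$ is a Brownian motion stopped at 0, independent of the path before that time.

Fix $t>0$ and let $\mathcal B$ have law $\mathbf n(\,\cdot\mid\sup>t)$. By (E3), it ends during the first excursion from $t$ that reaches 0. By (E1) and the independence of a Poisson process on disjoint sets, $\mathcal B$ can be assembled from the following independent ingredients:

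- the ascent $\alpha$ from 0 to the first visit to $t$, and the descent $\omega$ from the last visit to $t$ down to 0;
- the total local time $\Lambda$ at $t$, which is Exponential(rate $1/t$);
- a Poisson process $(e_\ell)_{\ell\in J}$ of excursions below $t$, indexed by a countable set $J\subset(0,\infty)$, where $(\ell,t-e_\ell)$ has intensity $d\ell\,\mathbf n(\,\cdot\,;\sup<t)$;
- a Poisson process of excursions above $t$, of intensity $d\ell\,\mathbf n$.

The path $\mathcal B$ consists of $\alpha$, then the excursions of index less than $\Lambda$ in order, then $\omega$. Setting $\Lambda=1$ gives $\mathcal B_{t,1}$, the excursion conditioned to have local time 1 at level $t$. Almost surely $1\notin J$, so we may put $e_0=\alpha$, $e_1=\omega$ and $I=\{0,1\}\cup(J\cap(0,1))$. The valleys of $\mathcal B_{t,1}$ are then $(e_\ell)_{\ell\in I}$.

DEFINITION 2 ([13]). The *continuum genealogical point-process* is
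$$\pi_{t,1}=\{(\ell,\tau(e_\ell)):\ell\in J\cap(0,1)\}.$$

By construction, it is Poisson on $(0,1)\times(0,t)$ with intensity $d\ell\,d\tau/\tau^2$.

We now extract discrete trees from Brownian paths. Let $f$ be continuous on $[a,b]$, and let $A$ be a finite set of times in $[a,b]$. List $A\cup\{a,b\}$ as $u_0<\dots<u_k$. The *skeleton* $f[A]$ is the path with slopes $\pm1$ that passes successively through the heights
$$f(u_0),\ \min_{[u_0,u_1]}f,\ f(u_1),\ \dots,\ \min_{[u_{k-1},u_k]}f,\ f(u_k). \tag{1}$$
If $f$ is an excursion above its starting level, then $f[A]$ is the contour of a finite planar tree, the *tree spanned by* $A$. We denote this tree by $f[A]$ as well.

Give each Brownian path an independent Poisson *cloud* of points $(u,y)$ with intensity $\frac12\,du\,dy$, where $u$ is a time of the path and $y>0$ is a *label*. Let $A(q)$ be the set of times with label at most $q$. It is a Poisson process of rate $q/2$. By the marking theorem, the Poisson and independence properties above persist when the paths carry their clouds.

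LEMMA 1. *For $\theta>0$ we have $\mathbf n(A(\theta^2)\ne\varnothing)=\theta$. Conditioned on this event, the tree spanned by $A(\theta^2)$ has the law of $\theta^{-1}\mathcal T$.*

PROOF. We check that both contours are alternating exponential walks.

The contour of $\theta^{-1}\mathcal T$ rises through one individual's lifetime. It then falls along the ancestral line until it meets an unexplored birth, and rises through that child's lifetime. Given the exploration so far, the unexplored births on the ancestral line form a Poisson process of rate $\theta$. Hence the rises and falls are independent Exponential(rate $\theta$) variables, and the path is stopped on reaching 0.

Now sample a Brownian motion $W$ at Poisson times $\sigma_1<\sigma_2<\cdots$ of rate $\theta^2/2$, with $\sigma_0=0$. Let $F_k$ and $R_k$ be the heights of $W(\sigma_{k-1})$ and $W(\sigma_k)$ above $\min_{[\sigma_{k-1},\sigma_k]}W$. The pairs $(F_k,R_k)$ are i.i.d. By the reflection principle and the Laplace transform of a Brownian passage time, their density is
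$$\int_0^\infty\frac{\theta^2}{2}e^{-\theta^2u/2}\,\frac{2(x+z)}{\sqrt{2\pi u^3}}\,e^{-(x+z)^2/(2u)}\,du=\theta^2e^{-\theta(x+z)},\qquad x,z>0.$$
So all the $F_k$ and $R_k$ are independent Exponential(rate $\theta$) variables.

In (E2), the first excursion containing a sampling time has index $F_1$. Therefore such excursions occur at rate $\theta$, and the first has law $\mathbf n(\,\cdot\mid A(\theta^2)\neq\varnothing)$. Its skeleton has steps $R_1,-F_2,R_2,-F_3,\dots$, stopped on returning to its starting level. □

To impose the population size, let $\Gamma_1<\Gamma_2<\cdots$ be a Poisson process of rate 1, independent of everything above, and put $\Gamma_0=0$. Given $\theta>0$ and $n\ge1$, set
$$S_i=\frac{\Gamma_i}{\theta+1/t},\qquad 0\le i\le n+1. \tag{2}$$
For $0\le i\le n$, the *block* $f_i$ is the concatenation of the $e_\ell$ with $\ell\in J\cap(S_i,S_{i+1})$, preceded by $\alpha$ if $i=0$ and followed by $\omega$ if $i=n$. Each path keeps its cloud. Blocks are a.s. valleys, because each $e_\ell$ has a unique minimum and the depths $\tau(e_\ell)$, $\ell\in J$, are distinct and less than $t$.

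LEMMA 2. *The skeletons $f_0[A(\theta^2)],\dots,f_n[A(\theta^2)]$ have the joint law of the $n+1$ valleys below $t$ of the contour of $\theta^{-1}\mathcal T_{\theta t,n}$. This holds jointly with the labels, if the leaves of the tree receive independent uniform labels on $(0,\theta^2)$.*

PROOF. The point is that the population size is decided by the excursions above $t$, so conditioning on it changes only where the process of excursions below $t$ is cut.

Write $A=A(\theta^2)$. Call an excursion of $\mathcal B$ above $t$ *occupied* if it contains a time of $A$, and let $N$ be the number of occupied excursions. Two sampling times at heights above $t$ lie in the same such excursion exactly when the minimum between them exceeds $t$. By (1), the skeleton $\mathcal B[A]$ therefore has $N$ excursions above $t$.

The event $\{N=n\}$ implies both $\sup>t$ and $A\ne\varnothing$. So Lemma 1 shows that, given $N=n$, the tree $\mathcal B[A]$ has the law of $\theta^{-1}\mathcal T_{\theta t,n}$. Given $\mathcal B$ and $A$, the labels are independent and uniform on $(0,\theta^2)$.

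Cut $\mathcal B$ at its occupied excursions and erase all its excursions above $t$. Erasing them removes no sampling time at a height below $t$ and changes no minimum below $t$. Hence the valleys of $\mathcal B[A]$ are the skeletons of the $n+1$ remaining paths.

It remains to locate the cuts. By Lemma 1, the indices of the occupied excursions are the points before $\Lambda$ of a Poisson process of rate $\theta$. This process, the variable $\Lambda$ and the family of paths $\alpha,\omega,(e_\ell)_{\ell\in J}$ with their clouds are independent. The probability that $N=n$, with cuts in $ds_1,\dots,ds_n$ and $\Lambda\in ds_{n+1}$, is
$$\theta^ne^{-\theta s_{n+1}}\cdot t^{-1}e^{-s_{n+1}/t}\,ds_1\cdots ds_{n+1},\qquad 0<s_1<\dots<s_{n+1}.$$
This is proportional to the density of $(S_1,\dots,S_{n+1})$. Given $N=n$, the remaining paths with their clouds are thus distributed as the blocks. □

From now on suppose that $t_n/n\to t$, and put
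$$\theta_n=t_n/t,\qquad \kappa_n=\theta_n/n\longrightarrow1.$$
Let $S_i^n$ and $f_i^n$ be the cuts and blocks for $\theta=\theta_n$, built from *the same* paths, clouds and $(\Gamma_i)$ for every $n$. By Lemma 2 they describe $\theta_n^{-1}\mathcal T_{t_n,n}$ below level $t$. Multiplying lengths by $\kappa_n$ gives $n^{-1}\mathcal T_{t_n,n}$. We call this construction *the coupling*.

LEMMA 3. *Almost surely, for every $\delta\in(0,t)$, the set $I_\delta=\{\ell\in I:\tau(e_\ell)>\delta\}$ is finite and the following hold for all large $n$:*

(a) *the paths $e_\ell$, $\ell\in I_\delta$, lie in distinct blocks $f^n_{i_n(\ell)}$;*

(b) *outside these paths, all blocks stay in $[t-\delta,t]$.*

*Moreover, $i_n(\ell)/n\to\ell$.*

PROOF. By (2) and the strong law of large numbers, almost surely
$$\max_{0\le i\le n+1}|S_i^n-i/n|\longrightarrow0. \tag{3}$$
Almost surely no cut belongs to $J$, and for every $\delta$ only finitely many $\ell\in J\cap(0,2)$ have $\tau(e_\ell)>\delta$. Adjoin $0,1,2$ to this finite set, and let $\eta$ be the least distance between its points. For large $n$, all the gaps $S^n_{i+1}-S^n_i$ and the distance $|S^n_{n+1}-1|$ are less than $\eta/2$. This gives (a) and (b), with $i_n(0)=0$ and $i_n(1)=n$. The last assertion follows from (3). □

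We identify point-processes with counting measures. We write $\mu_n\to\mu$ if $\int\varphi\,d\mu_n\to\int\varphi\,d\mu$ for every bounded continuous $\varphi$ that vanishes on $\{\tau\le\delta\}$ for some $\delta>0$. This implies vague convergence. The symbol $\Rightarrow$ denotes the corresponding convergence in law. In $n^{-1}\Pi_{t_n,n}$ both coordinates are divided by $n$.

THEOREM 4. *If $t_n/n\to t>0$, then $n^{-1}\Pi_{t_n,n}\Rightarrow\pi_{t,1}$. In the coupling the convergence is almost sure.*

PROOF. A path and its skeleton have the same depth, so Lemma 2 realizes $n^{-1}\Pi_{t_n,n}$ as $\{(i/n,\kappa_n\tau(f_i^n)):1\le i\le n-1\}$. By Lemma 3, for large $n$ its points of depth greater than $\kappa_n\delta$ are exactly
$$\bigl(i_n(\ell)/n,\ \kappa_n\tau(e_\ell)\bigr),\qquad \ell\in I_\delta\setminus\{0,1\}.$$
These converge to $(\ell,\tau(e_\ell))$, and $\delta$ is arbitrary. □

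**3. Genealogy with recorded extinct individuals.** We next attach to each point the subtrees that lead to recorded individuals. One definition serves for the discrete and the Brownian case.

Let $f:[a,b]\to[0,t]$ be a valley with its minimum at time $m$. Its *left side excursions* are the excursions of $f$ above its running minimum on $[a,m]$. Its *right side excursions* are defined in the same way, running backward from $b$ to $m$. A side excursion $g$ that starts at level $t-s$ has *attachment depth* $s(g)=s$. In the contour of a tree, the side excursions code the extinct subtrees growing from the ancestral lines of the extant individuals.

Suppose that $f$ carries a finite set $A^*$ of times, called *stars*. Let $\mathcal L(f)$ be the ordered list of pairs $(s(g),g[A^*])$, where $g$ runs through the left side excursions containing a star, and $g[A^*]$ is the tree spanned by the stars in $g$. Define $\mathcal R(f)$ likewise from the right side excursions. The *record* of $f$ is
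$$\rho(f)=\bigl(\tau(f),\mathcal L(f),\mathcal R(f)\bigr).$$
For $c>0$, the record $c\rho$ has all depths and edge-lengths multiplied by $c$. Records converge when their list lengths and tree shapes eventually agree with those of the limit, and all depths and edge-lengths converge.

DEFINITION 3 ([13]). For $p\in[0,1]$, star each leaf of $\mathcal T_{t,n}$ below level $t$ independently with probability $p$, and star the corresponding local maxima of the contour. The *$p$-sampled historical point-process* is
$$\Xi^p_{t,n}=\{(i,\rho(c_i)):0\le i\le n\}.$$

DEFINITION 4 ([13]). For $p\ge0$, star $\mathcal B_{t,1}$ at the times $A(p)$, which form a Poisson process of rate $p/2$. The *$p$-sampled continuum historical point-process* is
$$\xi^p_{t,1}=\{(\ell,\rho(e_\ell)):\ell\in I\}.$$

REMARK 5. The two end points carry the subtrees lying to the left of the first extant individual and to the right of the last. Only branches leading to stars are kept, as these are the branches of the sampled history. The entire side subtrees and their heights, which [13] also follows, are treated in Remark 6.

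The next lemma is deterministic. It says that a record is unaffected by passing to a skeleton or by adjoining shallow paths.

LEMMA 5. *Let $f$ be a valley with a finite set $A^*$ of stars.*

(a) *If $A\supset A^*$ is finite, then $\rho(f[A])=\rho(f)$, where the stars are carried to the corresponding points of the skeleton.*

(b) *Suppose that a valley $e$ is a subpath of $f$, that $\tau(e)>\delta$, and that $f\ge t-\delta$ outside $e$. Then $f$ and $e$ have the same depth, and the same side excursions of attachment depth greater than $\delta$. If also every star lies below level $t-\delta$, then $\rho(f)=\rho(e)$.*

PROOF. (a) By (1), the skeleton preserves the heights of the stars and endpoints, and the minimum between any two of them. We show that these numbers determine the record. They determine $\min f$. A star $u$ lies in a left side excursion exactly when
$$f(u)>\min_{[a,u]}f>\min f,$$
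and that excursion starts at level $\min_{[a,u]}f$. Two such stars $u<v$ lie in the same excursion exactly when $\min_{[u,v]}f>\min_{[a,u]}f$. The tree spanned by the stars of one excursion is then given by (1). The right side is symmetric.

(b) The two paths attain their minimum at the same point. Approaching this point from either side, their running minima agree whenever either one is below $t-\delta$. So the excursions from those levels coincide. A side excursion containing a star below $t-\delta$ starts below $t-\delta$, which gives the last assertion. □

The rescaled process $n^{-1}\Xi^{p_n}_{t_n,n}$ is obtained by replacing each point $(i,\rho)$ by $(i/n,n^{-1}\rho)$.

THEOREM 6. *Let $t_n/n\to t>0$, and let $p_n\in[0,1]$ satisfy $n^2p_n\to p\in[0,\infty)$. Then*
$$n^{-1}\Xi^{p_n}_{t_n,n}\Longrightarrow\xi^p_{t,1}.$$
*More precisely, in the coupling the following holds almost surely, for every sufficiently small $\delta>0$ and then all large $n$. The rescaled process consists of the points*
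$$\bigl(i_n(\ell)/n,\ \kappa_n\rho(e_\ell)\bigr),\qquad \ell\in I_\delta, \tag{4}$$
*and of points of depth at most $\kappa_n\delta$ whose two lists are empty.*

PROOF. The stars eventually stop changing, after which Lemma 5 applies block by block.

Put $q_n=p_n\theta_n^2$, so that $q_n\le\theta_n^2$ and $q_n\to p$. In Lemma 2, the leaves with label at most $q_n$ form an independent $p_n$-sample. By Lemmas 2 and 5(a), we may therefore take
$$n^{-1}\Xi^{p_n}_{t_n,n}=\{(i/n,\kappa_n\rho(f_i^n)):0\le i\le n\},\qquad\text{with stars }A(q_n). \tag{5}$$

The paths $\alpha$, $\omega$ and $e_\ell$, $\ell\in J\cap(0,2)$, have finite total duration, and by (3) the blocks use only these paths for large $n$. They carry finitely many cloud points with label at most $p+1$. Almost surely none of these points has label $p$, and none lies at height $t$. Consequently $A(q_n)=A(p)$ on these paths for large $n$, and for small $\delta$ all their stars lie below level $t-\delta$.

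Fix such a $\delta$. Lemmas 3 and 5(b) give, for large $n$,
$$\rho\bigl(f^n_{i_n(\ell)}\bigr)=\rho(e_\ell),\qquad \ell\in I_\delta.$$
Every other block stays in $[t-\delta,t]$, so it has depth at most $\delta$ and no star. This proves the description (4).

Since $i_n(\ell)/n\to\ell$ and $\kappa_n\to1$, the finitely many points (4) converge to the points of $\xi^p_{t,1}$ of depth greater than $\delta$. As $\delta$ is arbitrarily small, (5) converges to $\xi^p_{t,1}$ almost surely, and hence in law. □

We finish with faster sampling, which includes the condition $np_n\to p>0$ printed in [13]. For an excursion $g$, let $T(g)$ be the compact real tree that it codes. This is the quotient of its time interval by the pseudometric $g(u)+g(v)-2\min_{[u,v]}g$. The tree $g[A]$ is the subtree of $T(g)$ spanned by the root and $A$.

PROPOSITION 7. *Let $t_n/n\to t>0$, and let $p_n\in[0,1]$ satisfy $n^2p_n\to\infty$. In the realization (5), the following holds almost surely for each $\ell\in I$ and $\varepsilon>0$. For large $n$, the entries of $\mathcal L(f^n_{i_n(\ell)})$ whose trees have height greater than $\varepsilon$ are the pairs $(s(g),g[A(q_n)])$, where $g$ runs through the finitely many left side excursions of $e_\ell$ of height greater than $\varepsilon$. Each $g[A(q_n)]$ converges to $T(g)$ in Hausdorff distance. The same holds on the right.*

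*In particular, $n^{-1}\Xi^{p_n}_{t_n,n}$ does not converge in law to $\xi^p_{t,1}$ for any finite $p$.*

PROOF. The realization (5) did not use the limit of $q_n$, so it remains valid. A side excursion of height greater than $\varepsilon$ has attachment depth greater than $\varepsilon$, because it stays below $t$. Apply Lemmas 3 and 5(b) with $\delta<\min(\varepsilon,\tau(e_\ell))$. For large $n$, the block and $e_\ell$ have the same side excursions of height greater than $\varepsilon$, and by uniform continuity there are finitely many. Since $q_n\to\infty$, the sets $A(q_n)$ become dense in each of them. Uniform continuity then gives $g[A(q_n)]\to T(g)$, and in particular the heights converge. All other side excursions span trees of height at most $\varepsilon$.

For the last assertion, let $H$ be the largest height of a tree in the right list of a point, with $H=0$ for an empty list. Put $\varphi=\psi(\tau)\min(H,1)$, where $\psi$ is continuous with values in $[0,1]$, vanishes near 0 and equals 1 on $[t/2,\infty)$. The ascent $e_0$ is not monotone, so it has a right side excursion. By the first part, the integrals of $\varphi$ against (5) have an a.s. positive lower limit. Any limit in law of these integrals therefore has no atom at 0. But $\int\varphi\,d\xi^p_{t,1}=0$ whenever $\mathcal B_{t,1}$ has no star, and this event has positive probability. □

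REMARK 6. Taking $p_n=1$ in Proposition 7 describes the entire extinct subtrees, and the probability space is that of Theorem 6. Thus, jointly with Theorem 6, each entire side subtree $g[A(\theta_n^2)]$ converges to $T(g)$, its height converges to the height of $g$, and its stars are eventually the fixed points $A(p)$ of $T(g)$. The limit theorem therefore also holds when the unrecorded branches and the subtree heights are retained.
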